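\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigidity of low temperature equilibrium states]{Rigidity of low temperature equilibrium states for actions of congruence monoids on rings of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55, 37A44; Secondary 11J86, 11R27.}

\begin{abstract}
We prove two rigidity theorems, with no hypothesis on entropy, for the low temperature KMS states on C*-algebras from actions of congruence monoids. Over any number field of unit rank $r\geq2$, an extremal state is algebraic if and only if its two-point functions have bounded spectral density near frequency zero. Decay of correlations with any exponent greater than one also forces it to be algebraic. Unconditionally, every extremal state of type II has positive upper R\'enyi dimension of each order $q<(r-1)/(r+1)$; outside CM fields, the generalized Furstenberg conjecture is this assertion for $q=1$. We obtain the corresponding results for $\times2,\times3$-invariant measures on the circle.
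\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.3cm}

\section{Introduction}

Let $K$ be a number field with ring of integers $R$. The equilibrium states of the left regular C*-algebra of $R\rtimes R^\times$ were analyzed by Cuntz, Deninger, and Laca in \cite{CDL}, and Bruce extended their work in \cite{Bru} to the semigroups $R\rtimes R_{\m,\Gamma}$ in which $R_{\m,\Gamma}$ is a congruence monoid. For inverse temperatures $\beta\in[1,2]$, there is exactly one KMS$_\beta$ state. For $\beta>2$, the answer is only a reduction: the KMS$_\beta$ states correspond to traces on the group C*-algebras $C^*(\a\rtimes R_{\m,\Gamma}^*)$, where $\a$ is an ideal and $R_{\m,\Gamma}^*$ is the unit group of the monoid. Describing these traces is the problem raised in \cite[Remark~3.3(c)]{Bru}.

By \cite{LW} and \cite{BLT}, the problem is to classify the ergodic invariant measures for the action of $R_{\m,\Gamma}^*$ on the torus $\widehat{\a}$. When the unit rank is at least two and $K$ is not a CM field, the generalized Furstenberg conjecture predicts that the only ones are Haar measure and the uniform measures on finite orbits. The topological analogue is due to Furstenberg \cite{Fur} and Berend \cite{Ber}. Measures of positive entropy are understood, through the work of Lyons \cite{Lyo}, Rudolph \cite{Rud}, Johnson \cite{Joh}, Katok and Spatzier \cite{KS}, and Einsiedler and Lindenstrauss \cite{EL}. What remains are the atomless measures of zero entropy, see \cite[Theorem~4.11]{LW}.

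The main result of this paper, Theorem~\ref{thm:main}, applies to measures of zero entropy and to every number field of unit rank $r\geq2$. It has two halves.

The first half characterizes the \emph{algebraic} extremal states, those that come from Haar measures on torsion cosets of subtori. We show that an extremal state is algebraic exactly when the spectral measures of its two-point functions have bounded density near the trivial character of the unit group. In the language of statistical mechanics, every pure phase of finite susceptibility is one of the known ones. A state is also algebraic if the correlations of each character decay like $(\text{distance})^{-\alpha}$ for some $\alpha>1$. The constants may depend on the character in any way. For general measure-preserving actions, such hypotheses do not imply positive entropy.

The second half is unconditional. We show that the measure $\mu$ of any extremal state of type II has positive upper R\'enyi dimension $\overline D_q(\mu)$ for
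\[
0<q<\frac{r-1}{r+1}.
\]
For non-CM fields, positivity at $q=0$ follows from Berend's theorem, and positivity at $q=1$ is equivalent to the conjecture. Our range of $q$ exhausts $(0,1)$ as the degree of $K$ grows.

Both halves apply to Furstenberg's original problem, see Theorem~\ref{thm:circle}. For instance, there is a constant $A'$ with the following property. If $\mu$ is an atomless $\times2,\times3$-invariant probability measure on $\RR/\ZZ$, and $Y_n$ is a union of at most $\sqrt n$ intervals of length $n^{-A'}$, then $\sum_n(1-\mu(Y_n))=\infty$. For a measure of zero entropy, one can choose such sets with $1-\mu(Y_n)\to0$. We do not prove the conjecture: atomless measures for which this convergence is slow, and whose correlations are also slow to decay, are not excluded.

Our proofs start from Furstenberg's observation that the orbit of the difference of two close points spreads out. Its quantitative form, based on linear forms in logarithms, and the passage from a difference set to entropy are due to Bourgain, Lindenstrauss, Michel, and Venkatesh \cite{BLMV}; see Wang \cite{Wang} for number fields. Averaging along Lyapunov hyperplanes goes back to \cite{KS}. We add an argument that needs only one close pair at a time. Such a pair forces one of its two points to have a complicated orbit on a thin layer of the unit group, and this layer lies in a fixed list indexed by one integer and one place. Since an atomless measure has close pairs in every set of positive measure, the probabilities of these events cannot be summable.

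Two recent papers also concern zero entropy. Hochman \cite{Hoc} studies density of $\times b$-orbits of points from $\times a$-invariant sets and measures. Burton and Juschenko \cite{BJ} derive rates of entropy decay for a $\times2,\times3$-invariant measure from spectral hypotheses. We know of no earlier classification theorem from decay of two-point functions alone, and of no earlier lower bound for R\'enyi dimensions of positive order.

The paper is arranged as follows. Section~\ref{sec:prelims} fixes notation and states the results that we quote. In Section~\ref{sec:equilibrium}, we state Theorem~\ref{thm:main} and reduce it to two theorems on invariant measures, which are proved in Section~\ref{sec:pairs}. Section~\ref{sec:circle} treats the circle.

\section{Preliminaries}\label{sec:prelims}

\subsection{Groups of $S$-units acting on tori and solenoids}\label{subsec:units}
Let $S$ be a finite set of places of $K$ containing the archimedean ones, let $R_S$ be the ring of $S$-integers, and put $K_S:=\prod_{v\in S}K_v$. Fix a non-zero ideal $\a$ of $R_S$, and let $X:=\widehat\a$ be its Pontryagin dual. We write $e_a$ for the character of $X$ given by $a\in\a$, and $\hat\mu(a):=\int e_a\,d\mu$. The group $R_S^*$ acts on $X$ by $e_a(ux)=e_{ua}(x)$. Self-duality of $K_S$ identifies $X$ with the quotient of $K_S$ by a fractional ideal of $R_S$, and the action with multiplication.

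Call a torsion-free subgroup $\Lambda\subseteq R_S^*$ \emph{admissible} if its rank $r$ is at least $2$ and no absolute value from $S$ is trivial on $\Lambda$. Let $\ell:\Lambda\to E:=\Lambda\otimes\RR$ be the canonical map. For $v\in S$, the homomorphism $u\mapsto\log|u|_v$ extends to a non-zero linear functional on $E$. Choose an inner product on $E$ for which all these functionals have norm at least $1$. We then replace each $|\cdot|_v$ by a power of itself, with exponent at most $1$, so that
\[
\log|u|_v=\langle\ell(u),\theta_v\rangle\quad\text{for }u\in\Lambda,
\]
where $\theta_v\in E$ is a unit vector. The triangle inequality remains valid.

Put $|\xi|:=\max_v|\xi_v|_v$ for $\xi\in K_S$, so that $|u\xi|\leq e^{\|\ell(u)\|}|\xi|$. Let $d$ be the quotient metric on $X$. It is translation invariant, and when $X$ is a torus it is H\"older equivalent to the flat metric. Fix $\eps_0\in(0,1)$ such that $d(\xi,0)=|\xi|$ whenever $|\xi|\leq\eps_0$.

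We shall use two published theorems. The hypothesis of the first says that the action on $X$ is totally irreducible.

\begin{theorem}[Einsiedler--Lindenstrauss \cite{EL}]\label{thm:EL}
Suppose that $\Lambda$ is admissible and that each of its finite index subgroups generates the field $K$. Then an ergodic $\Lambda$-invariant probability measure $\mu$ on $X$ is either Haar measure or satisfies $h_\mu(u)=0$ for all $u\in\Lambda$.
\end{theorem}

\begin{theorem}[Baker--W\"ustholz \cite{BW}, Yu \cite{Yu}]\label{thm:baker}
There is a constant $A_0>0$ such that $|u-1|_v\geq(2+\|\ell(u)\|)^{-A_0}$ for all $v\in S$ and $u\in\Lambda\setminus\{1\}$.
\end{theorem}

\subsection{Two-point functions and R\'enyi dimensions}
Identify $\widehat\Lambda$ with the quotient of $E$ by the lattice dual to $\ell(\Lambda)$. Let $\mu$ be a $\Lambda$-invariant probability measure on $X$, and let $a\in\a$. The function
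\[
u\mapsto\hat\mu((u-1)a)=\int e_a(ux)\overline{e_a(x)}\,d\mu(x)
\]
is positive definite on $\Lambda$, so it is the Fourier transform of a probability measure on $\widehat\Lambda$. Let $\rho_a$ be this measure with its atom at $0$ removed. Put
\[
c_a(u):=\hat\mu((u-1)a)-|\hat\mu(a)|^2.
\]
If $\mu$ is ergodic for $\Lambda$, or if $c_a(u)\to0$ as $u\to\infty$, then $c_a$ is the Fourier transform of $\rho_a$.

For $v\in S$ and $T\geq3$, let $Q_v(T)\subseteq\widehat\Lambda$ be the image of
\[
\{\omega\in E:\operatorname{dist}(\omega,\RR\theta_v)\leq 1/T,\ |\langle\omega,\theta_v\rangle|\leq1/\log T\}.
\]
These sets decrease to $\{0\}$, and their volume is $O(T^{1-r}/\log T)$. We say that $\mu$ satisfies the \emph{infrared condition} if
\begin{equation}\label{eqn:IR}
\int_3^\infty\rho_a(Q_v(T))\,\frac{dT}{\log T}<\infty\quad\text{for all }a\in\a\text{ and }v\in S.
\end{equation}

For $0<q<1$, let $Z_q(\mu,\eps)$ be the infimum of $\sum_i\mu(P_i)^q$ over all finite Borel partitions $\{P_i\}$ of $X$ into sets of diameter at most $\eps$. The \emph{upper R\'enyi dimension of order $q$} is
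\[
\overline D_q(\mu):=\limsup_{\eps\to0}\frac{\log Z_q(\mu,\eps)}{(1-q)\log(1/\eps)}.
\]
Replacing $(1-q)^{-1}\log\sum_i\mu(P_i)^q$ by Shannon entropy gives the upper information dimension $\overline D_1(\mu)$.

\subsection{Low temperature KMS states}\label{subsec:KMS}
Let $\m=\m_\infty\m_0$ be a modulus for $K$, and let $\Gamma\subseteq(R/\m)^*$ be a subgroup. The congruence monoid $R_{\m,\Gamma}$ consists of the non-zero elements of $R$ that are coprime to $\m_0$ and have residue in $\Gamma$. Its unit group $R_{\m,\Gamma}^*$ has finite index in $R^*$. The time evolution $\sigma$ on $C_\lambda^*(R\rtimes R_{\m,\Gamma})$ is given by $\sigma_t(\lambda_{(b,a)})=N(a)^{it}\lambda_{(b,a)}$.

Choose an integral ideal $\a_\k$ in each class $\k$ of the finite group $\I_\m/i(K_{\m,\Gamma})$ of \cite{Bru}. By \cite[Theorem~3.2(iii) and Remark~3.3(b)]{Bru}, for $\beta>2$ the simplex of $\sigma$-KMS$_\beta$ states is isomorphic to the simplex of tracial states on
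\[
\bigoplus_{\k}C^*(\a_\k\rtimes R_{\m,\Gamma}^*)\cong\bigoplus_\k C(\widehat{\a_\k})\rtimes R_{\m,\Gamma}^*.
\]
An extremal state $\phi$ thus determines a class $\k$ and an ergodic $R_{\m,\Gamma}^*$-invariant probability measure $\mu$ on $\widehat{\a_\k}$, which we call \emph{the measure of $\phi$}. There are two cases, see \cite{LW} and \cite[Sections~5 and~6]{BLT}. If $\mu$ is carried by a finite orbit, then the extremal states with measure $\mu$ are indexed by the characters of the stabilizer, and they are of type I. Otherwise $\mu$ is atomless, it determines $\phi$, and $\phi$ is of type II.

\section{Equilibrium states}\label{sec:equilibrium}

\subsection{The rigidity theorem}
In this section, $S$ is the set of archimedean places, and $K$ has unit rank $r\geq2$. Let $K_0$ be the maximal totally real subfield of $K$ if $K$ is a CM field, and let $K_0:=K$ otherwise. Then $K_0$ has unit rank $r$, and none of its proper subfields does. Fix a torsion-free subgroup $\Lambda\subseteq R_{\m,\Gamma}^*\cap K_0$ of finite index in $R_{\m,\Gamma}^*$. It is admissible, and each of its finite index subgroups generates $K_0$.

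A measure on $\widehat{\a_\k}$ is \emph{algebraic} if it is a finite convex combination of Haar measures on cosets $z+H$, where $z$ is a torsion point and $H$ is a $\Lambda$-invariant subtorus. We allow $H=0$ and $H=\widehat{\a_\k}$.

\begin{theorem}\label{thm:main}
Let $K$ be a number field of unit rank $r\geq2$, and let $\beta>2$. Let $\phi$ be an extremal $\sigma$-KMS$_\beta$ state on $C_\lambda^*(R\rtimes R_{\m,\Gamma})$, with class $\k$ and measure $\mu$.
\begin{enumerate}[\upshape(i)]
\item The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\mu$ is algebraic;
\item for each $a\in\a_\k$, the measure $\rho_a$ has bounded density on some neighbourhood of $0$;
\item $\mu$ satisfies the infrared condition \eqref{eqn:IR}.
\end{enumerate}
\item These conditions hold if, for each $a\in\a_\k$, there is $\alpha>1$ such that $c_a(u)=O(\|\ell(u)\|^{-\alpha})$. For $r\geq3$, they also hold if each $\rho_a$ has a density in $L^{(r-1)/(r-2)}$ near $0$.
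\item If $K$ is not a CM field, then the extremal states satisfying these conditions are exactly the states of type I and, for each class $\k$, the one state whose measure is Haar measure.
\item There is a constant $A>0$, independent of $\phi$, such that if $\phi$ is of type II, then
\[
\overline D_q(\mu)\geq\frac{r-1-(r+1)q}{2A}>0\quad\text{for }0<q<\frac{r-1}{r+1}.
\]
\end{enumerate}
\end{theorem}

Some comments are in order.

\begin{remark}
\begin{itemize}
\item[(a)] For non-CM fields, the generalized Furstenberg conjecture is therefore equivalent to the assertion that every extremal state satisfies condition (i)(b).
\item[(b)] It is also equivalent to the assertion that $\overline D_1(\mu)>0$ in part (iv). Indeed, choose $g\in\Lambda$ with $|g|_v\neq1$ for all $v$. For a fine enough partition $\mathcal P$, the atoms of $\bigvee_{|i|\leq k}g^i\mathcal P$ have diameter exponentially small in $k$. So $h_\mu(g)=0$ implies $\overline D_1(\mu)=0$, and Theorem~\ref{thm:EL} applies to the $\Lambda$-ergodic components of $\mu$.
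\item[(c)] The infrared condition allows singular spectrum. It holds, for example, when $\operatorname{dist}(\omega,\RR\theta_v)^{-1}$ is $\rho_a$-integrable near $0$ for all $a$ and $v$.
\item[(d)] Both halves of the theorem fail in rank one. A hyperbolic automorphism of a two-dimensional torus has many non-algebraic Gibbs measures, all with exponential decay of correlations. It also has atomless invariant measures whose support has box dimension zero.
\end{itemize}
\end{remark}

Part (iv) is a special case of Theorem~\ref{thm:tails} below. In the rest of this section, we prove parts (i) to (iii), using Theorem~\ref{thm:infrared}.

\subsection{Criteria for the infrared condition}
The following lemma holds in the generality of Section~\ref{subsec:units}. Let $M_{v,T}$ be the linear map on $E$ that multiplies $\theta_v$ by $\log T$ and multiplies $\theta_v^\perp$ by $T$. Its determinant is $T^{r-1}\log T$.

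\begin{lemma}\label{lem:criteria}
The integral in \eqref{eqn:IR} converges in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $\rho_a$ has a density in $L^p$ near $0$, where $p=(r-1)/(r-2)$, read as $p=\infty$ when $r=2$;
\item $c_a(u)=O(\|\ell(u)\|^{-\alpha})$ for some $\alpha>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), we have $1-1/p=1/(r-1)$. H\"older's inequality gives $\rho_a(Q_v(T))=O(T^{-1}(\log T)^{-1/(r-1)})$, which suffices.

In case (ii), we may assume that $\alpha<2$. Put $\gamma(u):=\exp(-\pi\|M_{v,T}^{-1}\ell(u)\|^2)$. By Poisson summation, the Fourier transform of $\gamma$ is positive on $\widehat\Lambda$, and on $Q_v(T)$ it is at least a constant multiple of $T^{r-1}\log T$. Hence
\[
\rho_a(Q_v(T))\leq\frac{C}{T^{r-1}\log T}\sum_{u\in\Lambda}\gamma(u)|c_a(u)|.
\]
For $L\geq1$, the sum of $\gamma(u)$ over $\|\ell(u)\|\leq L$ is $O(L^{r-1}\min(L,\log T))$. The sum over all of $\Lambda$ is $O(T^{r-1}\log T)$. We split $\Lambda$ into dyadic shells. If $r=2$, then
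\[
\sum_u\gamma(u)|c_a(u)|\leq C\sum_{j\geq0}2^{j(1-\alpha)}\min(2^j,\log T)=O((\log T)^{2-\alpha}).
\]
If $r\geq3$, then the shells with $2^j\leq T$ contribute $O(T^{r-1-\alpha}\log T)$, and so does the remainder. In both cases, $\rho_a(Q_v(T))=O(T^{-1}(\log T)^{1-\alpha})$, and the integral converges.
\end{proof}

\subsection{The proof of parts (i) to (iii)}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Write $\a:=\a_\k$ and $X:=\widehat\a$.

(a)$\Rightarrow$(b): Suppose that $\mu$ is the convex combination, with weights $p_j$, of the Haar measures on $z_j+H_j$. The annihilator $H_j^\perp\subseteq\a$ is $\Lambda$-invariant, and $\a/H_j^\perp$ is torsion-free. For $u\neq1$, the element $u-1$ divides a non-zero integer in $\ZZ[u]$. Thus $(u-1)a\in H_j^\perp$ if and only if $a\in H_j^\perp$, and
\[
\hat\mu((u-1)a)=\sum_{j\,:\,a\in H_j^\perp}p_j\,e_{(u-1)a}(z_j)\quad\text{for }u\neq1.
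\]
The right-hand side factors through a finite quotient of $\Lambda$, because the $z_j$ are torsion points. So $\rho_a$ is a multiple of Haar measure plus finitely many atoms, none of which is at $0$.

(b)$\Rightarrow$(c): This follows from Lemma~\ref{lem:criteria}(i).

(c)$\Rightarrow$(a): The measure $\mu$ is a finite convex combination of $\Lambda$-ergodic measures. Since $\rho_a$ depends affinely on $\mu$, each of them satisfies \eqref{eqn:IR}. We may therefore assume that $\mu$ is $\Lambda$-ergodic.

Let $R_0$ be the ring of integers of $K_0$. For $a\in\a$, let $\pi_a:X\to\widehat{R_0}$ be the $\Lambda$-equivariant map dual to $b\mapsto ba$. The measure $\mu_a:=(\pi_a)_*\mu$ is ergodic, and its spectral measures are the $\rho_{ba}$. The archimedean places of $K_0$ give the same vectors $\theta_v$ as those of $K$, so $\mu_a$ satisfies \eqref{eqn:IR}. By Theorems~\ref{thm:EL} and~\ref{thm:infrared}, applied to $K_0$, the measure $\mu_a$ is either Haar measure or has an atom. In the second case, it is carried by a finite orbit.

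Let $\mathcal M$ be the set of $a\in\a$ for which $\mu_a$ has finite support. We have $\pi_{a+a'}=\pi_a+\pi_{a'}$ and $\pi_{ba}=b\pi_a$ for $b\in R_0$, and multiplication by a non-zero integer is finite-to-one on $\widehat{R_0}$. Hence $\mathcal M$ is an $R_0$-submodule with $\a/\mathcal M$ torsion-free, and $H:=\mathcal M^\perp$ is a $\Lambda$-invariant subtorus.

For $a\notin\mathcal M$, we have $\hat\mu(a)=\hat\mu_a(1)=0$. So $\mu$ is invariant under translation by $H$. As $\mathcal M$ is finitely generated, the image of $\mu$ in $X/H=\widehat{\mathcal M}$ has finite support. Each point of this support is fixed by some $u\neq1$, so it is a torsion point, and it lifts to a torsion point of $X$. Thus $\mu$ is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Part (ii) follows from Lemma~\ref{lem:criteria}. If $K$ is not a CM field, then $\Lambda$ spans $K$ over $\QQ$, so the only $\Lambda$-invariant subtori are $0$ and $X$. An ergodic measure is then algebraic if and only if it is Haar measure or is carried by a finite orbit. Part (iii) now follows from Section~\ref{subsec:KMS}.
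\end{proof}

\section{Close pairs and layers of units}\label{sec:pairs}

We return to the general setting of Section~\ref{subsec:units}, with $\Lambda$ admissible. The letters $C$ and $c$ denote positive constants that depend only on $X$ and $\Lambda$. Put $A:=A_0+3$, where $A_0$ is the constant from Theorem~\ref{thm:baker}. We prove the following two theorems.

\begin{theorem}\label{thm:infrared}
Let $\mu$ be an atomless ergodic $\Lambda$-invariant probability measure on $X$ such that $h_\mu(u)=0$ for all $u\in\Lambda$. Then $\mu$ does not satisfy \eqref{eqn:IR}.
\end{theorem}

\begin{theorem}\label{thm:tails}
Let $\mu$ be an atomless $\Lambda$-invariant probability measure on $X$. For each large $n$, let $Y_n$ be a Borel set that is covered by at most $n^{(r-1)/2}$ sets of diameter less than $n^{-A}/2$. Then
\[
\sum_n\mu(X\setminus Y_n)=\infty.
\]
Moreover, $\overline D_q(\mu)\geq(r-1-(r+1)q)/(2A)$ for $0<q<(r-1)/(r+1)$.
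\end{theorem}

\subsection{Layers}
Choose $0<\kappa\leq1$ such that $\langle\theta_v,\theta_{v'}\rangle+\kappa\leq1$ whenever $\theta_v\neq\theta_{v'}$. Choose $D$ such that every point of $E$ is within distance $D$ of $\ell(\Lambda)$. Put $T_n:=n\log n$, and define the \emph{layer}
\[
\Pi_{v,n}:=\{u\in\Lambda:\|\ell(u)-T_n\theta_v\|\leq\kappa T_n,\ T_n-2D\leq\langle\ell(u),\theta_v\rangle\leq T_n\}.
\]
The balls of radius $D$ about the points of $\ell(\Pi_{v,n})$ cover a disc of radius $\kappa T_n-2D$ in the hyperplane $\langle\cdot,\theta_v\rangle=T_n-D$. Therefore
\begin{equation}\label{eqn:size}
|\Pi_{v,n}|\geq c\,T_n^{r-1}\quad\text{for large }n.
\end{equation}

We call $(x,y)\in X\times X$ a \emph{$(v,n)$-pair} if $x-y$ is the image of some $\xi\in K_S$ with
\[
\tfrac12\eps_0e^{-T_{n+1}}<|\xi|=|\xi_v|_v\leq\tfrac12\eps_0e^{-T_n}.
\]
Any two distinct points that are close enough form a $(v,n)$-pair for some $v$ and $n$, and $n\to\infty$ as their distance tends to $0$.

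\begin{lemma}\label{lem:separation}
For all large $n$, the following holds. If $\xi$ is as above and $u,u'\in\Pi_{v,n}$ are distinct, then $\zeta:=(u-u')\xi$ satisfies
\[
|\zeta|\leq\eps_0\quad\text{and}\quad|\zeta_v|_v\geq n^{-A}.
\]
\end{lemma}
\begin{proof}
Let $u\in\Pi_{v,n}$ and $v'\in S$. If $\theta_{v'}=\theta_v$, then $\log|u|_{v'}\leq T_n$ by definition. Otherwise,
\[
\log|u|_{v'}\leq T_n\langle\theta_v,\theta_{v'}\rangle+\kappa T_n\leq T_n.
\]
Hence $|u\xi|\leq\eps_0/2$, which gives the first inequality. Since $\|\ell(u/u')\|\leq2T_n$, Theorem~\ref{thm:baker} gives
\[
|\zeta_v|_v=|u'|_v\,|u/u'-1|_v\,|\xi_v|_v\geq\tfrac12\eps_0\,e^{-2D}\,e^{T_n-T_{n+1}}\,(2+2T_n)^{-A_0}.
\]
For large $n$, we have $T_{n+1}-T_n\leq2\log n$, and the right-hand side is at least $n^{-A_0-3}$.
\end{proof}

The next lemma takes the place of a hypothesis on entropy.

\begin{lemma}\label{lem:BC}
Let $\mu$ be an atomless probability measure on $X$. Suppose that, for each $v\in S$ and each large $n$, we are given a translation invariant metric $d_{v,n}$ on $X$, a number $\delta_{v,n}>0$, and a Borel set $Y_{v,n}$ with these properties:
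\begin{enumerate}[\upshape(i)]
\item for each $(v,n)$-pair $(x,y)$ and all distinct $u,u'\in\Pi_{v,n}$, we have
\[
d_{v,n}(u(x-y),u'(x-y))\geq\delta_{v,n};
\]
\item $Y_{v,n}$ is covered by at most $n^{(r-1)/2}$ sets of $d_{v,n}$-diameter less than $\delta_{v,n}/2$.
\end{enumerate}
Let $B_{v,n}$ be the set of $x\in X$ such that $ux\notin Y_{v,n}$ for more than a quarter of the elements $u\in\Pi_{v,n}$. Then $\sum_{v,n}\mu(B_{v,n})=\infty$.
\end{lemma}
\begin{proof}
Suppose that the sum is finite. Then, for large $n_0$, the set
\[
G:=X\setminus\bigcup_{v\in S}\bigcup_{n\geq n_0}B_{v,n}
\]
has positive measure, so it is infinite. By compactness, $G$ contains distinct points that are arbitrarily close to each other. It therefore contains a $(v,n)$-pair $(x,y)$ with $n\geq n_0$ as large as we like.

For at least half of the elements $u\in\Pi_{v,n}$, both $ux$ and $uy$ lie in $Y_{v,n}$. By \eqref{eqn:size}, the number of such $u$ exceeds $n^{r-1}$ when $n$ is large. There are at most $n^{r-1}$ ordered pairs of sets in the cover from (ii). So there are distinct $u,u'\in\Pi_{v,n}$ such that $ux$ and $u'x$ lie in one set of the cover, and $uy$ and $u'y$ lie in one set of the cover. By translation invariance,
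\[
d_{v,n}(u(x-y),u'(x-y))\leq d_{v,n}(ux,u'x)+d_{v,n}(uy,u'y)<\delta_{v,n}.
\]
This contradicts (i).
\end{proof}

\subsection{R\'enyi dimensions: the proof of Theorem~\ref{thm:tails}}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Apply Lemma~\ref{lem:BC} with $d_{v,n}=d$, $\delta_{v,n}=n^{-A}$, and $Y_{v,n}=Y_n$. Hypothesis (i) holds by Lemma~\ref{lem:separation}. Invariance of $\mu$ and Markov's inequality give $\mu(B_{v,n})\leq4\mu(X\setminus Y_n)$, and the first assertion follows.

Suppose that the second assertion fails for some $q$. Then there is $\gamma<(r-1-(r+1)q)/2$ with the following property. For every large $n$, there is a partition of $X$ into sets of diameter at most $n^{-A}/3$ whose masses $p_1\geq p_2\geq\cdots$ satisfy $Z:=\sum_ip_i^q\leq n^\gamma$. For each $k$, we have $p_k\leq(Z/k)^{1/q}$, and hence
\[
\sum_{i>k}p_i\leq p_k^{1-q}Z\leq Z^{1/q}k^{-(1-q)/q}.
\]
Let $Y_n$ be the union of the first $k=\lfloor n^{(r-1)/2}\rfloor$ sets of the partition. Then $\mu(X\setminus Y_n)=O(n^{-s})$, where
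\[
s=\frac1q\Big(\frac{(r-1)(1-q)}2-\gamma\Big)>1.
\]
This contradicts the first assertion.
\end{proof}

\subsection{The infrared condition: the proof of Theorem~\ref{thm:infrared}}
Fix $v\in S$ for the moment, and choose $g\in\Lambda$ with $\log|g|_v\geq1$. Put
\begin{gather*}
d_w(z,z'):=\max_{0\leq i<w}d(g^iz,g^iz'),\\
\eps_1:=\eps_0e^{-\|\ell(g)\|},\qquad w_n:=\lceil A\log n\rceil+1.
\end{gather*}
Let $N_0$ be the least number of sets of diameter less than $\eps_1/2$ that cover $X$. We need three lemmas.

\begin{lemma}\label{lem:bowen}
For large $n$, hypothesis {\upshape(i)} of Lemma~\ref{lem:BC} holds with $d_{v,n}=d_{w_n}$ and $\delta_{v,n}=\eps_1$.
\end{lemma}
\begin{proof}
Let $\zeta$ be as in Lemma~\ref{lem:separation}. Then $|g^i\zeta|\geq e^in^{-A}\geq1$ for $i=w_n-1$. Let $i\geq0$ be the least index with $|g^i\zeta|\geq\eps_1$. If $i=0$, then $|\zeta|\leq\eps_0$ by Lemma~\ref{lem:separation}. If $i>0$, then $|g^i\zeta|\leq e^{\|\ell(g)\|}\eps_1=\eps_0$. In both cases, $d(g^i\zeta,0)=|g^i\zeta|\geq\eps_1$.
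\end{proof}

Zero entropy lets us recognize orbit segments of low complexity with a single trigonometric polynomial.

\begin{lemma}\label{lem:cover}
Suppose that $h_\mu(g)=0$, and let $\eta,\tau\in(0,1)$. There is a trigonometric polynomial $F\geq0$ on $X$ with $\int F\,d\mu\leq\eta$ such that, for all large $w$, the set
\[
Y(w):=\Big\{z\in X:\frac1w\sum_{i=0}^{w-1}F(g^iz)\leq\tau\Big\}
\]
is covered by at most $\exp((2\eta+\tau\log N_0)w)$ sets of $d_w$-diameter less than $\eps_1/2$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be a finite Borel partition into sets of diameter less than $\eps_1/4$. Choose $k\geq1/\eta$ such that $\mathcal P_k:=\bigvee_{i=0}^{k-1}g^{-i}\mathcal P$ has entropy at most $\eta^2k/4$. By Markov's inequality, the atoms of $\mathcal P_k$ of measure less than $e^{-\eta k}$ have total measure at most $\eta/4$. There are at most $e^{\eta k}$ other atoms. Their open $\eps_1/8$-neighbourhoods for $d_k$ form a family $\mathcal U$ of sets of $d_k$-diameter less than $\eps_1/2$. Let $U$ be the union of this family.

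The closed set $X\setminus U$ has measure at most $\eta/4$. So there is a continuous function $F_0\geq1_{X\setminus U}$ with $\int F_0\,d\mu\leq\eta/2$. Let $F$ be a real trigonometric polynomial within $\eta/4$ of $F_0+\eta/4$ in the uniform norm. Then $F\geq1_{X\setminus U}$ and $\int F\,d\mu\leq\eta$.

Let $z\in Y(w)$. At most $\tau w$ indices $i<w$ satisfy $g^iz\notin U$, so some residue class modulo $k$ contains at most $\tau w/k$ of them. Divide $\{0,\dots,w-1\}$ into blocks of length $k$ that start in this class, and two end pieces of length less than $k$. Call a block starting at $i$ \emph{good} if $g^iz\in U$. We record the following data:
\begin{itemize}
\item the residue class, and which blocks are good;
\item for each good block, starting at $i$, a member of $\mathcal U$ containing $g^iz$;
\item for each of the at most $\tau w+2k$ remaining indices $i$, a set containing $g^iz$ from a fixed cover of $X$ by $N_0$ sets of diameter less than $\eps_1/2$.
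\end{itemize}
The points with a given record form a set of $d_w$-diameter less than $\eps_1/2$. The number of records is at most
\[
k\,2^{w/k}\,e^{\eta w}\,N_0^{\tau w+2k}.
\]
Since $1/k\leq\eta$ and $\log2<1$, this is at most $\exp((2\eta+\tau\log N_0)w)$ for large $w$.
\end{proof}

We now dominate the average over a thickened layer by an average that involves only low frequencies.

\begin{lemma}\label{lem:weights}
There is a constant $C_1$ such that, for every large $n$, there is a probability vector $b=(b(u))_{u\in\Lambda}$ with the following properties:
\begin{enumerate}[\upshape(i)]
\item its Fourier transform satisfies $|\hat b|\leq1_{Q_v(T_n)}$;
\item for every function $F\geq0$ on $X$ and every $x\in X$,
\[
\frac1{|\Pi_{v,n}|\,w_n}\sum_{u\in\Pi_{v,n}}\sum_{i=0}^{w_n-1}F(g^iux)\leq C_1\sum_{u\in\Lambda}b(u)F(ux).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a strictly positive Schwartz function $\varphi$ on $E$ of integral $1$ whose Fourier transform is supported in the unit ball. For example, convolve a Gaussian with $|\psi|^2$, where $\hat\psi$ is smooth with small support, and normalize. Let $V$ be the covolume of $\ell(\Lambda)$, write $T:=T_n$, and put
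\[
b(u):=\frac{V}{T^{r-1}\log T}\;\varphi\big(M_{v,T}^{-1}(\ell(u)-T\theta_v)\big).
\]
By Poisson summation, $\hat b(\omega)$ is the sum of the values $\hat\varphi(M_{v,T}\omega')$, multiplied by phases, over the lifts $\omega'\in E$ of $\omega$. For large $n$, at most one term is non-zero, and all terms vanish unless $\omega\in Q_v(T)$. Hence $\sum_ub(u)=\hat\varphi(0)=1$, and (i) holds.

For $u\in\Pi_{v,n}$ and $0\leq i<w_n$, the vector $M_{v,T}^{-1}(\ell(g^iu)-T\theta_v)$ lies in a fixed bounded set, because $w_n=O(\log T)$. Thus
\[
b(g^iu)\geq\frac{c}{T^{r-1}\log T}.
\]
Each element of $\Lambda$ has at most $2D+1$ representations as such a product $g^iu$, since $\log|g|_v\geq1$. Finally, $|\Pi_{v,n}|\,w_n\geq c\,T^{r-1}\log T$ by \eqref{eqn:size}. These three facts give (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infrared}]
Suppose that \eqref{eqn:IR} holds. The sets $Q_v(T)$ decrease with $T$, and $T_n-T_{n-1}$ is comparable to $\log T_n$. Hence
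\begin{equation}\label{eqn:sum}
\sum_n\rho_a(Q_v(T_n))<\infty\quad\text{for all }a\in\a\text{ and }v\in S.
\end{equation}

Fix $v$. Choose $\eta>0$ so small that $\tau:=8C_1\eta$ is less than $1$ and satisfies
\[
2A(2\eta+\tau\log N_0)\leq\tfrac12.
\]
Let $F=\sum_af_ae_a$ be the trigonometric polynomial from Lemma~\ref{lem:cover}, and put $Y_{v,n}:=Y(w_n)$. For large $n$, we have $w_n\leq2A\log n$. So $Y_{v,n}$ is covered by at most $n^{1/2}\leq n^{(r-1)/2}$ sets of $d_{w_n}$-diameter less than $\eps_1/2$. Together with Lemma~\ref{lem:bowen}, this verifies both hypotheses of Lemma~\ref{lem:BC}.

Let $x\in B_{v,n}$. Then the left-hand side of the inequality in Lemma~\ref{lem:weights}(ii) exceeds $\tau/4=2C_1\eta$. Since $\int F\,d\mu\leq\eta$, it follows that
\[
\sum_ub(u)F(ux)-\int F\,d\mu>\eta.
\]
By ergodicity, the spectral theorem, and Lemma~\ref{lem:weights}(i),
\[
\Big\|\sum_ub(u)\,e_a\circ u-\hat\mu(a)\Big\|_{L^2(\mu)}^2=\int|\hat b|^2\,d\rho_a\leq\rho_a(Q_v(T_n)).
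\]
The Chebyshev and Cauchy--Schwarz inequalities now give
\[
\mu(B_{v,n})\leq\eta^{-2}\Big(\sum_a|f_a|^2\Big)\sum_{a\,:\,f_a\neq0}\rho_a(Q_v(T_n)).
\]
The polynomial $F$ does not depend on $n$, so $\sum_n\mu(B_{v,n})<\infty$ by \eqref{eqn:sum}. This holds for every $v\in S$, which contradicts Lemma~\ref{lem:BC}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}
In rank two, the logarithms are essential. Even for uncorrelated variables, the average over $\Pi_{v,n}$ has variance of order $1/T_n$, and $\sum_n1/T_n$ diverges. Theorem~\ref{thm:baker} allows us to thicken the layers by a factor of order $\log n$, and this makes the series converge.
\end{remark}

\section{Invariant measures on the circle}\label{sec:circle}

Let $p_1,\dots,p_r\geq2$ be multiplicatively independent integers, with $r\geq2$. For $k\in\ZZ^r$, write $k=k^+-k^-$ for its decomposition into positive and negative parts, and put $p^k:=\prod_ip_i^{k_i}$.

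\begin{theorem}\label{thm:circle}
Let $\mu$ be a Borel probability measure on $\RR/\ZZ$ that is invariant under multiplication by each $p_i$.
\begin{enumerate}[\upshape(i)]
\item Suppose that, for each $a\in\ZZ$, there is $\alpha>1$ such that
\[
\hat\mu\big(a(p^{k^+}-p^{k^-})\big)-|\hat\mu(a)|^2=O(\|k\|^{-\alpha})\quad\text{for }k\in\ZZ^r\setminus\{0\}.
\]
Then $\mu$ is Lebesgue measure or a point mass.
\item There is a constant $A'$, depending only on the $p_i$, with the following property. If $\mu$ is atomless and $Y_n$ is a union of at most $n^{(r-1)/2}$ intervals of length at most $n^{-A'}$, then $\sum_n(1-\mu(Y_n))=\infty$.
\item If $\mu$ is atomless and $0<q<(r-1)/(r+1)$, then
\[
\limsup_{N\to\infty}\frac1{\log N}\log\sum_{j=0}^{N-1}\mu\big([\tfrac jN,\tfrac{j+1}N)\big)^q>0.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Put $P:=p_1\cdots p_r$. Take $K=\QQ$, let $S$ consist of the real place and the primes dividing $P$, and take $\a=\ZZ[1/P]$. The group $\Lambda$ generated by the $p_i$ is admissible, and Theorem~\ref{thm:EL} applies to it. Let $\pi:X\to\RR/\ZZ$ be dual to the inclusion $\ZZ\subseteq\a$. Then $\mu=\pi_*\tilde\mu$ for a unique $\Lambda$-invariant probability measure $\tilde\mu$ on $X$, which is atomless if $\mu$ is.

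(i) For $a\in\ZZ$ and $j\geq0$, invariance shows that the expression in the hypothesis equals $c_{aP^{-j}}(p^k)$, computed for $\tilde\mu$. So all the functions $c_a$ with $a\in\a$ tend to zero, and $\tilde\mu$ is ergodic. By Lemma~\ref{lem:criteria}(ii), it satisfies \eqref{eqn:IR}. Theorems~\ref{thm:EL} and~\ref{thm:infrared} show that $\tilde\mu$ is Haar measure or is carried by a finite orbit. In the second case, $c_a(u)=1-|\widehat{\tilde\mu}(a)|^2$ for all $u$ in a subgroup of finite index. Hence every Fourier coefficient has modulus one, and $\tilde\mu$ is a point mass.

(ii) For an interval $I$, the set $\pi^{-1}(I)$ is the image in $X$ of the product of a real interval of length $|I|$ with $\prod_{l\mid P}\ZZ_l$. Therefore, if $P^j|I|\leq1$, then $P^j\pi^{-1}(I)$ has diameter at most $\max(P^j|I|,2^{-j})^c$, for a constant $c>0$ coming from the normalization in Section~\ref{subsec:units}. Take $j=\lceil C\log n\rceil$ with $C$ large, and then take $A'$ large. For large $n$, the sets $P^j\pi^{-1}(Y_n)$ satisfy the hypothesis of Theorem~\ref{thm:tails}, and they have $\tilde\mu$-measure $\mu(Y_n)$.

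(iii) Suppose that the limit superior is zero. Let $Y_n$ be the union of the $\lfloor n^{(r-1)/2}\rfloor$ heaviest intervals of the partition with $N=\lceil n^{A'}\rceil$. The estimate in the proof of Theorem~\ref{thm:tails} gives
\[
1-\mu(Y_n)\leq n^{-(r-1)(1-q)/(2q)+o(1)}.
\]
This is summable, because $(r-1)(1-q)>2q$, and we have a contradiction with (ii).
\end{proof}

\end{document}
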